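\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{Limits and fluctuations of $p$-adic matrix products without invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a law of large numbers and a functional central limit theorem for all singular numbers of products of $n\times n$ random matrices over $\Z_p$ with independent entries, and of corners of such matrices conditioned to be invertible. No invariance is assumed. Every Lyapunov exponent, and the covariance of the limiting Brownian motion, agrees with the Haar case up to a relative error exponentially small in $n$. For iid entries, the Lyapunov exponents have the universal limits predicted by Van Peski if and only if the entry law is nonconstant modulo $p$ and log-H\"older continuous. Assuming only nondegeneracy modulo $p$, we also couple the entire infinite trajectory of singular numbers, truncated at an exponentially large height, with the Haar trajectory.
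\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic results.}

Singular values classify complex matrices up to unitary changes of basis. Over the $p$-adic integers this role is played by Smith normal form: each $A\in M_n(\Z_p)$ equals $U\diag(p^{\la_1},\ldots,p^{\la_n})V$ with $U,V\in\GL_n(\Z_p)$ and $\infty\ge\la_1\ge\cdots\ge\la_n\ge0$. The $\la_i$ are its \emph{singular numbers}, written $\SN(A)$. For independent random matrices $A_1,A_2,\ldots$ we study
\[
\la(k)=(\la_1(k),\ldots,\la_n(k)):=\SN(\Pi_k),\qquad \Pi_k:=A_k\cdots A_1 .
\]

Van Peski \cite[Thm.~1.1]{VP} treated $n\times n$ corners of Haar elements of $\GL_N(\Z_p)$, together with the case `$N=\infty$' of iid additive Haar entries. He showed that the $\la_i(k)$ grow linearly and fluctuate like independent Brownian motions. When all factors have the same $N$, the speeds and variances are
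\begin{equation}\label{eq:haarconst}
\mu_i=\frac1{p^i-1}-\frac1{p^{N-n+i}-1},\qquad
\sigma_i^2=\frac{p^i}{(p^i-1)^2}-\frac{p^{N-n+i}}{(p^{N-n+i}-1)^2},
\end{equation}
the subtracted terms being absent for $N=\infty$. He deduced that the rescaled Lyapunov exponents tend to $1,p,p^2,\ldots$ as $n\to\infty$, and predicted that this holds for a broad class of distributions \cite[Thm.~1.2 and the paragraph after it]{VP}.

Shen \cite{Shen1,Shen2} extended the law of large numbers and the central limit theorem to general laws invariant under $\GL_n(\Z_p)$, and to other split reductive groups. Without invariance, the general theory of random walks on groups gives such theorems under moment and irreducibility assumptions, see Brofferio--Schapira \cite{BS} and Benoist--Quint \cite{BQ,BQbook}. It describes the constants only through a stationary measure which is not explicit. We determine the constants for the following ensembles.

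\begin{defi}
A random vector or matrix over $\Z_p$ is \emph{$\eps$-balanced}, or simply \emph{balanced}, if its entries are independent and none takes any value modulo $p$ with probability above $1-\eps$. For $n<N<\infty$, a \emph{balanced corner of type $N$} is the top left $n\times n$ corner of an $N\times N$ balanced matrix conditioned to lie in $\GL_N(\Z_p)$. A balanced corner of type $\infty$ is an $n\times n$ balanced matrix. If all entries are additive Haar we speak of a \emph{Haar corner}; these are the ensembles of \cite{VP}.
\end{defi}

The entries need not be identically distributed. For limit theorems at fixed $n$ we ask that they be either log-H\"older continuous or bounded integers:
\begin{enumerate}[label=(R\arabic*)]
\item every entry $a$ satisfies $\Pr(a\equiv z \bmod p^j)\le\Gamma j^{-\delta}$ for all $z\in\Z_p$ and $j\ge1$; or
\item every entry takes values in $\Z\cap[-\Gamma,\Gamma]$.
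\end{enumerate}

\begin{thm}\label{thm:main}
Fix a prime $p$ and $\eps,\delta,\Gamma>0$. There are $n_0,C,c>0$ such that the following holds whenever $n_0\le n<N\le\infty$. Let $A$ be an $\eps$-balanced corner of type $N$ built from entries satisfying \textup{(R1)} or \textup{(R2)}, and let $A_1,A_2,\ldots$ be independent copies of $A$ conditioned on $\det A\ne0$. Then there is a deterministic $\ell\in\R^n$ with
\[
\la(k)/k\to\ell\quad\text{a.s. as }k\to\infty .
\]
The piecewise linear function with value $(\la(j)-j\ell)/\sqrt k$ at $j/k$, $0\le j\le k$, converges in law in $C([0,1],\R^n)$ to a Brownian motion with positive definite covariance $\Sigma$. For all $1\le i,j\le n$,
\begin{equation}\label{eq:constants}
\left|\frac{\ell_i}{\mu_i}-1\right|\le Ce^{-cn},\qquad
\left|\frac{\Sigma_{ij}}{\sigma_i\sigma_j}-\one(i=j)\right|\le Ce^{-cn}.
\end{equation}
\end{thm}

Under (R1) the matrix $A$ is almost surely nonsingular, so the conditioning has no effect. Case (R2) includes nonsingular Bernoulli matrices. Since $\mu_i$ and $\sigma_i^2$ are of order $p^{-i}$, it matters that the errors in \eqref{eq:constants} are relative. Their exponential order cannot be improved (Remark~\ref{rmk:sharp}), though we do not find the best $c$.

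For iid entries the hypotheses are also necessary. Following \cite{VP}, the $i^{th}$ Lyapunov exponent is $L_i^{(n)}:=\lim_{k\to\infty}\la_{n-i+1}(k)/k$.

\begin{thm}[Criterion for universality of Lyapunov exponents]\label{thm:iff}
Let $\xi$ be any random element of $\Z_p$, and put $Q(j)=\max_z\Pr(\xi\equiv z\bmod p^j)$. For each $n$, let $A_1,A_2,\ldots$ be independent $n\times n$ matrices with iid entries distributed as $\xi$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q(1)<1$, and $Q(j)=O(j^{-\delta})$ for some $\delta>0$.
\item For all large $n$ the $L_i^{(n)}$ exist almost surely and are constants, and
\[
\lim_{n\to\infty}\ \max_{1\le i\le n}\left|(p^{n-i+1}-1)L_i^{(n)}-1\right|=0 .
\]
\item For some $n\ge2$, with positive probability $\liminf_{k}\la_{n-1}(k)/k<1/2$.
\end{enumerate}
\end{thm}

Statement (b) contains the predicted limits $p^nL_i^{(n)}\to p^{i-1}$. By (c), when (a) fails, not even $L_2^{(n)}$ can tend to $0$.

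\subsection{Nonasymptotic results and comparison with Haar matrices.}

Universality of the singular numbers of one balanced matrix goes back to Maples \cite{Map2} and Wood \cite{Wood}. Nguyen and Van Peski proved it for a fixed number $k$ of factors \cite{NVP1}, and then for $k=O(e^{(\log n)^{1-\alpha}})$ with $\alpha>0$ \cite{NVP2}. The strongest result we know is due to Lvov \cite{Lv2}. For iid entries and fixed $d$, he bounds the total variation distance between the first $k$ steps of the process modulo $p^d$ and of its Haar counterpart by $C_d\,k\theta^n$, with an explicit $\theta\in(p^{-1/2},1)$. This is informative only for $k$ below $p^{n/2}$, whereas $\la_i$ first moves at a time of order $p^i$. The next theorem has no restriction on time. In it the factors may have different laws and types, and neither (R1) nor (R2) is assumed.

\begin{thm}\label{thm:alltime}
Let $A_1,A_2,\ldots$ be independent $n\times n$ $\eps$-balanced corners, and let $\la^{\mathrm{Haar}}(k)$ be the singular numbers of the products of independent Haar corners of the same types. For every $d\ge1$, the laws of the infinite arrays
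\[
\big(\min(\la_i(k),d)\big)_{1\le i\le n,\ k\ge0}\qquad\text{and}\qquad\big(\min(\la_i^{\mathrm{Haar}}(k),d)\big)_{1\le i\le n,\ k\ge0}
\]
are within total variation distance $Cde^{-cn}$, where $C,c>0$ depend only on $p$ and $\eps$.
\end{thm}

\begin{rmk}
Suppose $r_n\to\infty$ and $n-r_n\to\infty$. For additive Haar matrices, the process $(\la_{r_n+i}(\lfloor p^{r_n}T\rfloor))_{i\in\Z}$, $T\ge0$, converges in finite-dimensional distribution to the reflecting Poisson sea \cite[Thm.~1.2]{VPsea}. Taking $d=n$ above extends this to all balanced matrices, throughout the bulk.
\end{rmk}

\begin{rmk}
Some truncation at exponential height is needed. A uniform $0$--$1$ matrix has a zero column with probability at least $2^{-n}$, so $\la_1(3^n)=\infty$ with probability tending to $1$. On the other hand $\E\la_1^{\mathrm{Haar}}(3^n)=O(3^n)$, so the distance tends to $1$ for $d=4^n$.
\end{rmk}

All of these results rest on a statement about one matrix. Put $\T=\Q_p/\Z_p$. Throughout, $\ker A$ denotes the kernel of $A$ acting on $\T^n$. It is isomorphic to the cokernel when $A$ is nonsingular, but we need its position in $\T^n$ as well.

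\begin{thm}\label{thm:kernel}
Let $A$ be an $n\times n$ $\eps$-balanced corner and $H$ a Haar corner of the same type. The laws of the subgroups $\ker A$ and $\ker H$ of $\T^n$ are within total variation distance $Ce^{-cn}$, where $C,c>0$ depend only on $p$ and $\eps$.
\end{thm}

For iid entries and $N=\infty$, Lvov \cite{Lv1} proved this modulo any fixed power of $p$, and Maples' preprint \cite{Map2} gives an exponential error over $\Z_p$ for the isomorphism class of the cokernel. Our proof is self-contained but combines their ideas. We replace rows one at a time as in \cite{Lv1}. We control each replacement by Maples' adaptation \cite{Map1,Map2} of the swapping method of Kahn--Koml\'os--Szemer\'edi \cite{KKS}, which builds on Hal\'asz \cite{Hal}.

\subsection{From one matrix to infinitely many.}

An error $e^{-cn}$ at each step would swamp the motion of $\la_i$ for $i$ near $n$. The main new step is to distribute this error over the vectors of order $p$ in $\T^n$. The relevant subgroup of $\T^n$ contains a proportion of about $p^{-i}$ of these vectors, and we show that on average it collects at most a constant times the same proportion of the error.

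A second difficulty is that for $\delta\le1$ a single entry may have $\E\,v(a)=\infty$, where $v$ is the valuation. Even the finiteness of $\E\,v(\det A)$ is then unclear. We prove it, with higher moments, by a swapping argument which uses the tree structure of $\Z_p$ in place of Fourier analysis. The limit theorems then follow by the classical route of projective contraction and martingale approximation \cite{LeP,Gor,BQ}, carried out with constants independent of $n$.

We note one limitation. Unlike \cite[Thm.~1.1]{VP} and Theorem~\ref{thm:alltime}, Theorem~\ref{thm:main} is proved only for identically distributed factors.

\subsection{Plan of paper.}

Section~\ref{sec:prelim} collects basic facts. We prove Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel} and Theorem~\ref{thm:alltime} in Section~\ref{sec:alltime}. Section~\ref{sec:det} bounds the moments of $v(\det A)$, and Section~\ref{sec:clt} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:iff}.

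\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that may change from line to line. They depend only on $p$ and $\eps$, and from Section~\ref{sec:det} on also on $\delta$ and $\Gamma$. We always assume that $n$ is large in terms of the same parameters, which is harmless in Theorems~\ref{thm:alltime} and~\ref{thm:kernel}. Necessarily $\eps\le1-1/p$, so Haar entries are balanced.

For a vector $x$ over $\Q_p$, let $v(x)$ be the least valuation of a coordinate and $\|x\|=p^{-v(x)}$. We call $x$ \emph{primitive} if $v(x)=0$. We write $W[q]$ for the $q$-torsion of a group $W$, and $\Omega$ for the set of elements of order $p$ in $\T^n$. An element of $\Omega$ is \emph{sparse} if it has at most $\eta n$ nonzero coordinates. Here $\eta=\eta(p,\eps)\in(0,1)$ is fixed so small that, for every $n$, there are at most $e^{\eps n/2}$ sparse elements.

\subsection{Balanced vectors.}

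The first lemma is a form of Odlyzko's bound.

\begin{lemma}\label{lem:odl}
Let $a\in\Z_p^n$ have independent entries, each lying in any given coset of $p^h\Z_p$ with probability at most $Q$. If $L\subset\Z_p^n$ is a direct summand of corank $i$, then $\Pr(a\in L+p^h\Z_p^n)\le Q^i$.
\end{lemma}

\begin{proof}
Some $i$ standard basis vectors project to a basis of $\Z_p^n/L$. Condition on the other coordinates.
\end{proof}

Reveal the rows of a square balanced matrix $A$ from top to bottom. The $i^{th}$ row from the bottom lies in the span modulo $p$ of the earlier rows with conditional probability at most $(1-\eps)^i$. Hence, in any dimension,
\begin{equation}\label{eq:corank}
\Pr(A\text{ is invertible mod }p)\ge c,\qquad \E|(\ker A)[p]|^2\le\prod_{i\ge1}\big(1+p^2(1-\eps)^i\big)\le C .
\end{equation}
In particular, the law of a balanced corner is at most $C$ times the law of its unconditioned $n\times n$ block.

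Identify $\T$ with $\Z[1/p]/\Z$ and let $\chi(t)=e^{2\pi\sqrt{-1}\,t}$. For a balanced vector $a$ define
\[
\psi_b(t)=1-|\E\chi(a_bt)|^2\quad(t\in\T),\qquad \psi(x)=\sum_{b=1}^n\psi_b(x_b)\quad(x\in\T^n).
\]

\begin{lemma}\label{lem:fourier}
\begin{enumerate}[label=\arabic*.]
\item $|\E\chi(a\cdot x)|\le e^{-\psi(x)/2}$, and $\sqrt{\psi_b}$ and $\sqrt\psi$ are subadditive.
\item Every nontrivial finite subgroup of $\T$ has an element with $\psi_b\ge\eps$. Every non-sparse $y\in\Omega$ has a multiple with $\psi>\eps\eta n$.
\item For $y\in\Omega$ and $t\in\T$ we have $\Pr(a\cdot y=t)\le1-\eps$. If $y$ is not sparse, then $|\E\chi(a\cdot y)|\le e^{-cn}$ and $\Pr(a\cdot y=t)\le p^{-1}+e^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a'$ be an independent copy of $a$. Then $\psi_b(t)=\frac12\E|1-\chi((a_b-a_b')t)|^2$, so Part 1 follows from $1-s\le e^{-s}$ and Minkowski's inequality. The average of $\psi_b$ over a nontrivial finite subgroup is the probability that $a_b-a_b'$ does not annihilate it. This is at least $\Pr(a_b\not\equiv a_b'\bmod p)\ge\eps$, which gives Part 2. The first claim of Part 3 follows by conditioning on all but one coordinate. For non-sparse $y$, Parts 1 and 2 give $\psi(y)\ge\eps\eta n/p^2$, and the last claim follows by Fourier inversion.
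\end{proof}

\subsection{Flags.}

A \emph{flag} $F$ is a chain $\Q_p^n=V_1\supset\cdots\supset V_{n+1}=0$ with $\dim V_i=n-i+1$. Let $\overline V_i$ be the image of $V_i$ in $\T^n$, and let $\omega_i$ be a primitive vector spanning $\wedge^{n-i+1}V_i$. For nonsingular $A\in M_n(\Z_p)$ put
\[
X_i(A,F)=v\big((\wedge^{n-i+1}A)\,\omega_i\big)=\log_p|\overline V_i\cap\ker A|,\qquad Y_i(A,F)=X_i(A,F)-X_{i+1}(A,F)\ge0 .
\]
Both expressions for $X_i$ equal $\log_p$ of the index of $A(V_i\cap\Z_p^n)$ in $(AV_i)\cap\Z_p^n$. Let $S_i(A)=\SN(A)_i+\cdots+\SN(A)_n$, the least valuation of a minor of size $n-i+1$, and set $S_{n+1}=X_{n+1}=0$. Then
\[
S_i(A)\le X_i(A,F)\le v(\det A),\qquad X_i(BA,F)=X_i(A,F)+X_i(B,AF).
\]

Part 1 below is a version of the description of Haar corners in \cite{VP,Shen1}.

\begin{lemma}\label{lem:haar}
\begin{enumerate}[label=\arabic*.]
\item A Haar corner $H$ of type $N$ is almost surely nonsingular. For any flag $F$ the $Y_i(H,F)$ are independent, with means $\mu_i$ and variances $\sigma_i^2$. Moreover
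\[
\Pr(Y_i\ge1)\ge\tfrac12p^{-i},\quad \E\,p^{X_i/2}\le1+Cp^{-i},\quad \tfrac12p^{-i}\le\mu_i,\sigma_i^2\le Cp^{-i},\quad \mu_{i-1}-\mu_i\ge\tfrac12p^{-i}.
\]
\item If $A$ is fixed and nonsingular, and $F$ is the image of a fixed flag under a Haar element of $\GL_n(\Z_p)$, then $\E\,p^{(X_i(A,F)-S_i(A))/2}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By right invariance, take $V_i$ to be spanned by the first $n-i+1$ basis vectors. Reveal the columns of the $N\times N$ matrix in order. Column $n-i+1$ is a Haar vector conditioned to avoid the span modulo $p$ of the earlier columns, a set of measure $p^{n-i-N}$. Project its top $n$ entries to the quotient of $\Z_p^n$ by the saturation of the earlier columns of $H$. This surjection $\Z_p^N\to\Z_p^i$ kills the earlier columns, and $Y_i$ is the valuation of the image. So, given the earlier columns,
\[
\Pr(Y_i\ge j)=p^{-i(j-1)}\,\frac{p^{-i}-p^{n-i-N}}{1-p^{n-i-N}}\le p^{-ij}\qquad(j\ge1).
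\]
For $N=\infty$ there is no conditioning, and the formula holds with $p^{-\infty}=0$. Summing gives $\mu_i=\sum_{j\ge1}p^{-ij}(1-p^{(n-N)j})$ and $\sigma_i^2=\sum_{j\ge1}jp^{-ij}(1-p^{(n-N)j})$, in agreement with \eqref{eq:haarconst}. The inequalities follow.

For Part 2 we may take $A$ diagonal with increasing valuations, and $i\ge2$. Then $X_i-S_i$ is at most the valuation of the top left minor of size $n-i+1$ of the Haar element. Apply Part 1 to that corner.
\end{proof}

\section{The kernel of a single matrix}\label{sec:kernel}

We first show that a balanced row is nearly uniform on the kernel of the other rows, modulo an exponentially large power of $p$. We then deduce Theorem~\ref{thm:kernel}.

\subsection{Equidistribution of one row.}

We use Kneser's theorem \cite{Kne} in the following form. If $B$ is a nonempty subset of a finite abelian group and the $k$-fold sumset $kB$ has trivial stabilizer, then $|kB|-1\ge k(|B|-1)$.

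\begin{lemma}\label{lem:growth}
Let $\psi\ge0$ be a function on a finite abelian group, with $\psi(0)=0$ and $\sqrt\psi$ subadditive. Let $k\ge1$ be an integer and $s\ge0$. If every nontrivial subgroup has an element with $\psi>k^2s$, then
\[
\#\{x\ne0:\psi(x)\le s\}\le k^{-1}\,\#\{x\ne0:\psi(x)\le k^2s\}.
\]
\end{lemma}

\begin{proof}
For $B=\{\psi\le s\}$ we have $0\in kB\subset\{\psi\le k^2s\}$. The stabilizer of $kB$ is contained in $kB$, so it is trivial.
\end{proof}

Put $\gamma=2^{-11}$ and $\kappa=2^{-20}\eps\eta$, and let $q$ be the largest power of $p$ not exceeding $e^{\kappa n/8}$. Let $a_1,\ldots,a_n\in\Z_p^n$ be independent balanced vectors, with associated functions $\psi^{(1)},\ldots,\psi^{(n)}$, and set
\[
K=\{x\in\T^n[q]:a_l\cdot x=0\text{ for all }l<n\}.
\]

\begin{prop}\label{prop:row}
The probability that $|K|\le q^2$ and that $\psi^{(n)}(x)\le\kappa n$ for some nonzero $x\in K$ is at most $Ce^{-cn}$.
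\end{prop}

\begin{proof}
For a subgroup $M\subset\T^n[q]$, let $M^\perp\subset(\Z/q)^n$ be its annihilator. Put $\Phi_l(M)=\sum_{x\in M}e^{-\psi^{(l)}(x)/2}$ and $\Phi=\max_l\Phi_l$. Fourier inversion gives
\begin{equation}\label{eq:Phi}
\Pr(a_l\in M^\perp)\le\Phi(M)/|M|\qquad\text{for all }l .
\end{equation}
Call $M$ \emph{spread} if it has no sparse element. In that case each nontrivial subgroup of $M$ has an element with $\psi^{(l)}>\eps\eta n$, by Lemma~\ref{lem:fourier}. The probability that $K$ is not spread is at most $e^{\eps n/2}(1-\eps)^{n-1}$. It remains to treat spread $K$ with $|K|\le q^2$.

\textbf{Case I: $\Phi(K)\ge4$.} Fix $l$, and let $M$ be spread with $|M|\le q^2$ and $\Phi(M)=\Phi_l(M)\ge4$. Let $z$ have independent coordinates, the $b^{th}$ being a sum of $\mathrm{Poisson}(\gamma)$ many independent copies of $a_{lb}-a_{lb}'$. Then $z$ is $\eps'$-balanced with $\eps'=\gamma e^{-\gamma}\eps>\kappa$, and $\E\chi(z\cdot x)=e^{-\gamma\psi^{(l)}(x)}$. Apply Lemma~\ref{lem:growth} with $k=32$ in the range $s\le\gamma\eps\eta n$ of the following integral:
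\[
\Phi_l(M)=1+\int_0^\infty\#\{x\in M\setminus0:\psi^{(l)}(x)\le2s\}\,e^{-s}\,ds
\le1+\frac1{32}\sum_{x\in M}e^{-\gamma\psi^{(l)}(x)}+q^2e^{-\gamma\eps\eta n}.
\]
The last term is at most $1$ and the sum equals $|M|\Pr(z\in M^\perp)$. Hence
\begin{equation}\label{eq:swap}
\Pr(z\in M^\perp)\ge16\,\Phi(M)/|M| .
\end{equation}

Let $m=\lfloor n/2\rfloor$, and take copies $z_1,\ldots,z_m$ of $z$, independent of each other and of the $a_j$. Given that all lie in $M^\perp$, they are dependent modulo $p$ with probability at most $mq^2(1-\eps')^{n/2}\le1/2$, by Lemma~\ref{lem:odl} and \eqref{eq:swap}. So the event
\[
\mathcal E_M=\{K=M;\ z_1,\ldots,z_m\text{ lie in }M^\perp\text{ and are independent mod }p\}
\]
has probability at least $\frac12\Pr(K=M)\,(16\,\Phi(M)/|M|)^m$.

On $\mathcal E_M$ the vectors $a_1,\ldots,a_{n-1}$ generate $M^\perp$, and the $z_j$ are independent in $M^\perp/pM^\perp$. By basis exchange and Nakayama's lemma, there is a set $R$ of $n-1-m$ indices such that the $z_j$ and the $a_r$, $r\in R$, generate $M^\perp$. For any such index set let $K_R$ be the annihilator in $\T^n[q]$ of these vectors. The other $m$ rows are independent of $K_R$, and on $\mathcal E_M$ they lie in $M^\perp$. By \eqref{eq:Phi},
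\[
\Pr(\mathcal E_M)\le\sum_R\Pr(K_R=M)\,(\Phi(M)/|M|)^m .
\]
Thus $\Pr(K=M)\le2\cdot16^{-m}\sum_R\Pr(K_R=M)$. Summing over $M$, $R$ and $l$ bounds the probability of Case I by $2n2^n16^{-m}\le8n2^{-n}$.

\textbf{Case II: $\Phi(K)<4$.} Suppose $x\in K\setminus0$ has order $q'$ and $\psi^{(n)}(x)\le\kappa n$. Some multiple of $x$ has $\psi^{(n)}>\eps\eta n$, so subadditivity gives $q'>2^{10}$. Lemma~\ref{lem:growth} with $k=2^9$ shows that, for each $b$, at most $1+2^{-9}q'\le2^{-8}q'$ elements $t\in\T[q']$ have $\psi_b^{(n)}(t)\le2\kappa$. At least half of the coordinates of $x$ satisfy this inequality, so there are at most $2^{-3n}(q')^n$ candidates for $x$. We also have $\Phi(\langle x\rangle)<4$, and by \eqref{eq:Phi} a candidate with this property lies in $K$ with probability at most $(4/q')^{n-1}$. Summing over the powers $q'\le q$ of $p$ gives at most $2q2^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}.}

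For a finite subgroup $M\subset\T^n$, Fourier inversion shows that the law of the homomorphism $x\mapsto a\cdot x$ on $M$ is within $\ell^1$-distance
\begin{equation}\label{eq:l1}
\sum_{x\in M\setminus0}|\E\chi(a\cdot x)|
\end{equation}
of the uniform law, which is its law for Haar $a$.

First let $N=\infty$. Let $A$ have rows $a_1,\ldots,a_n$, and let $A'$ be obtained by replacing $a_n$ with a Haar row. A subgroup of $\T^n$ has order less than $q$ exactly when its $q$-torsion does, and then the two coincide. Also, $(\ker A)[q]$ is the kernel of $a_n$ on $K$, so it has index at most $q$ in $K$. Therefore $|\ker A|<q$ is possible only if $|K|\le q^2$, and likewise for $A'$. Conditioning on $K$ and using Proposition~\ref{prop:row} and \eqref{eq:l1}, we get
\[
\sum_{|M|<q}\big|\Pr(\ker A=M)-\Pr(\ker A'=M)\big|\le Ce^{-cn}+q^2e^{-\kappa n/2}\le Ce^{-cn}.
\]
Since $A'$ is again balanced, we may replace all $n$ rows in turn. Finally $\Pr(|\ker H|\ge q)\le Cq^{-1/2}$ by Lemma~\ref{lem:haar}. This proves the case $N=\infty$.

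Now let $N<\infty$. Suppose $M$ is the common annihilator in $\T^m[p]$ of $N-1$ independent balanced vectors of length $m$, where $m\in\{n,N\}$. By Lemma~\ref{lem:fourier}, for a further balanced vector $a$ the expectation of \eqref{eq:l1} is at most
\[
e^{\eps m/2}(1-\eps)^{N-1}+p^m(p^{-1}+e^{-cm})^{m-1}(1-\eps)^{N-m}e^{-cm}\le Ce^{-cN}.
\]
The $N$ vectors together have rank $m$ modulo $p$ exactly when $a$ is injective on $M$.

Let $A_0$ be the corner of the unconditioned $N\times N$ matrix, and let $\mathcal I$ be the event that this matrix is invertible modulo $p$. Replace its last $N-n$ rows by Haar rows, one at a time. By the case $m=N$, each replacement changes the law of $(A_0,\one_{\mathcal I})$ by at most $Ce^{-cN}$. Afterwards, the probability of $\mathcal I$ given the top $n$ rows is a constant times the indicator that they have rank $n$ modulo $p$. Next replace the last $N-n$ columns of these rows by Haar columns, using the case $m=n$. The probability of $\mathcal I$ given $A_0$ is then a function $\phi(\ker A_0)\in[0,1]$, where $\phi$ depends only on $p,n,N$. So, for the original matrix and any set $\mathcal M$ of subgroups,
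\[
\Pr(\ker A_0\in\mathcal M,\ \mathcal I)=\E\big[\phi(\ker A_0)\one(\ker A_0\in\mathcal M)\big]+O(Ne^{-cN}).
\]
By the case $N=\infty$ this is within $Ce^{-cn}$ of its value for Haar entries. The same is true of $\Pr(\mathcal I)$, which is at least $c$ by \eqref{eq:corank}. Dividing completes the proof. \qed

\section{Comparison of the product processes for all time}\label{sec:alltime}

Call $A$ \emph{admissible} if it is a balanced corner, possibly conditioned on $\det A\ne0$. By Theorem~\ref{thm:kernel} this conditioning removes probability at most $Ce^{-cn}$. So every admissible $A$ has two properties.
\begin{enumerate}[label=(A\arabic*)]
\item Its law is at most $C$ times the law of a balanced $n\times n$ matrix.
\item It can be coupled with a Haar corner $H$ of the same type so that the event $\mathcal D=\{\ker A\ne\ker H\}$ has probability at most $Ce^{-cn}$.
\end{enumerate}

\subsection{Equidistribution of moving subgroups.}

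A \emph{weight} is a function $w:\Omega\to[0,\infty)$. For a subgroup $W\subset\T^n$ write
\[
w(W)=\sum_{x\in W\cap\Omega}w(x),\qquad |w|=w(\T^n),\qquad \pi(W)=p^{-n}|W\cap\Omega| .
\]

\begin{prop}\label{prop:equi}
Let $A_1,A_2,\ldots$ be independent admissible matrices, let $W_0\subset\T^n$ be a subgroup, and put $W_k=A_kW_{k-1}$. For all weights $w_0,\ldots,w_{m-1}$,
\[
\sum_{k<m}\E\,w_k(W_k)\le C\max_k|w_k|\,\Big(1+\sum_{k<m}\E\,\pi(W_k)\Big).
\]
\end{prop}

\begin{proof}
Extend a weight $w$ to $\T^n[p]$ by giving $0$ the value $|w|$, and call the extension $\bar w$. For any $A$ and $W$,
\[
w(AW)\le\sum_{y\in W\cap\Omega}\bar w(Ay).
\]
Indeed, if $A$ kills an element of $W\cap\Omega$, then the right side is at least $|w|$. Otherwise $A$ is injective on $W$, and equality holds.

By (A1) and Lemma~\ref{lem:fourier}, for $y\in\Omega$ and any $x$ we have $\Pr(A_ky=x)\le Cp^{-n}+w_*(y)$, where $w_*(y)=C(1-\eps)^n\one(y\text{ is sparse})$. Note that $|w_*|\le Ce^{-\eps n/2}\le1/4$. Since $\bar w$ has total mass $2|w|$,
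\begin{equation}\label{eq:rec}
\E\,w(W_k)\le2|w|\big(C\,\E\,\pi(W_{k-1})+\E\,w_*(W_{k-1})\big).
\end{equation}
Take $w=w_*$, sum over $1\le k<m$, and absorb the last term into the left side. This gives $\sum_{k<m}\E\,w_*(W_k)\le\frac12+C\sum_{k<m}\E\,\pi(W_k)$. Now sum \eqref{eq:rec} with $w=w_k$, and bound the term $k=0$ by $|w_0|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alltime}.}

Take $W_0=\T^n[p^d]$. Then $W_k\cong\bigoplus_i\Z/p^{d-\min(\la_i(k),d)}$, so it suffices to compare the sequences of isomorphism classes of these groups. Let $(A_k,H_k)$ be independent pairs coupled as in (A2), and define
\[
w_{k-1}(x)=\Pr(\ker A_k\ne\ker H_k,\ x\in\ker A_k\cup\ker H_k).
\]
By \eqref{eq:corank}, (A1) and the Cauchy--Schwarz inequality, $|w_{k-1}|\le Ce^{-cn}$. If two subgroups of $W$ differ, one of them meets $\Omega$. Hence, for each fixed $W$,
\begin{equation}\label{eq:onestep}
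\Pr(W\cap\ker A_k\ne W\cap\ker H_k)\le w_{k-1}(W).
\end{equation}

Let $\tau$ be the first $k$ with $W_{k-1}\cap\ker A_k\ne W_{k-1}\cap\ker H_k$. Define $W_k'=W_k$ for $k<\tau$ and $W_k'=H_kW_{k-1}'$ for $k\ge\tau$. In both cases $W_k'\cong H_kW_{k-1}'$, and $H_k$ is independent of the past. Isomorphic finite subgroups of $\T^n$ lie in one $\GL_n(\Z_p)$-orbit by Smith normal form, and $H_k$ is right invariant. So the isomorphism classes of the $W_k'$ have the same law as those of the Haar process, and it remains to bound $\Pr(\tau<\infty)$.

Put $P_m=\sum_{k<m}\E\,\pi(W_k)$. By \eqref{eq:onestep} and Proposition~\ref{prop:equi},
\[
\Pr(\tau\le m)\le\sum_{k<m}\E\,w_k(W_k)\le Ce^{-cn}(1+P_m).
\]
Any nonzero $W[p]$ equals $\overline V_i[p]$ for some flag and some $i$, and then $\pi(W)\le p^{1-i}$. By Lemma~\ref{lem:haar}, $H_k$ fails to be injective on $W$ with probability at least $\pi(W)/(2p)$. By \eqref{eq:onestep}, the probability that $|W_k|<|W_{k-1}|$ is therefore at least $\E[\pi(W_{k-1})/(2p)-w_{k-1}(W_{k-1})]$. The order can drop at most $dn$ times, so
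\[
P_m/(2p)\le dn+Ce^{-cn}(1+P_m).
\]
Thus $P_m\le Cdn$ for all $m$, and $\Pr(\tau<\infty)\le Cdne^{-cn}$. Decreasing $c$ absorbs the factor $n$. \qed

\section{Moments of the determinant}\label{sec:det}

The aim of this section is the following bound, which holds however small $\delta$ is.

\begin{prop}\label{prop:det}
If $A\in M_n(\Z_p)$ has independent entries satisfying \textup{(R1)} and $n$ is large, then $\E\,v(\det A)^{16}\le n^C$.
\end{prop}

Fix an integer $u\ge2$ with $u>64/\delta$, and put $c_0=1/(4p(u+1))$. Let $T\ge2/c_0$ be an integer and let $h=\lceil(\Gamma T^4)^{1/\delta}\rceil$. Each entry then lies in any coset of $p^h\Z_p$ with probability at most $T^{-4}$.

\subsection{Resampling within cells.}

Order $\Z_p$ lexicographically by base $p$ digits, starting with the units digit. Every ball is an interval in this order. The law of each entry has no atoms, so for each entry we may cut $\Z_p$ into $T^3$ intervals of probability $T^{-3}$, which we call \emph{cells}. Each cell has diameter greater than $p^{-h}$.

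Let $a$ be a row of $A$. Given $a$, resample each entry $a_b$ independently from its law conditioned on its cell, obtaining $a_b'$. For $I\subset\{1,\ldots,n\}$, let $a^I$ have coordinates $a_b-a_b'$ for $b\in I$ and $0$ elsewhere. Then
\begin{equation}\label{eq:nonzero}
\Pr(a^I\equiv0\bmod p^h)\le T^{-|I|}.
\end{equation}
Nevertheless, $a^I$ is much more likely than $a$ to satisfy a given system of linear congruences.

\begin{lemma}\label{lem:cells}
Let $x_1,\ldots,x_n\in\Z_p^i$ with $x_{b_*}$ primitive, and let $j\ge h$. Every set $J$ of $2u+1$ indices not containing $b_*$ has a subset $I$ of size $u$ such that
\[
\Pr\Big(\sum_ba^I_bx_b\equiv0\bmod p^j\Big)\ge c_0T^3\,\Pr\Big(\sum_ba_bx_b\equiv0\bmod p^j\Big).
\]
\end{lemma}

\begin{proof}
Let $J^*=J\cup\{b_*\}$, and condition on the entries outside $J^*$. Write $\mathcal C_b$ for the cell of $a_b$. For $b_0\in J^*$, let $\mathcal G_{b_0}$ be the event that $\sum a_bx_b\equiv0\bmod p^j$ and that $b_0$ maximizes $\diam(\mathcal C_b)\|x_b\|$ over $J^*$. The maximum exceeds $p^{-j}$ because $x_{b_*}$ is primitive. In particular we may assume $x_{b_0}\ne0$.

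Condition also on the cells $\mathcal C_b$ for $b\in J^*\setminus\{b_0\}$. Let $\varrho$ be the largest of $p^{-j}$ and the numbers $\diam(\mathcal C_b)\|x_b\|$ for these $b$. By the ultrametric inequality, the congruence confines $a_{b_0}$ to a fixed ball of radius $\varrho/\|x_{b_0}\|$. On $\mathcal G_{b_0}$ the diameter of $\mathcal C_{b_0}$ is at least this radius. So $\mathcal C_{b_0}$ meets one of the $p$ maximal proper sub-balls without being contained in it. An interval meets at most two cells that it does not contain. Hence $\mathcal G_{b_0}$ forces $a_{b_0}$ into one of at most $2p$ cells, which has probability at most $2pT^{-3}$.

Choose disjoint sets $I,I'\subset J\setminus\{b_0\}$ of size $u$, depending only on $b_0$. Let $f$ and $f'$ be the laws modulo $p^j$ of $\sum_{b\in I}a_bx_b$ and $\sum_{b\in I'}a_bx_b$ given the cells. Given also $a_{b_0}$, the congruence has probability at most
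\[
\max(f*f')\le\tfrac12\big(\|f\|_2^2+\|f'\|_2^2\big).
\]
The average of $\|f\|_2^2$ over the cells is $\Pr(\sum a^I_bx_b\equiv0\bmod p^j)$, and similarly for $f'$. Summing over the $2u+2$ choices of $b_0$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}.}

Write $\la=\SN(A)$, and set $g_u=nh$ and $g_i=(u+2)n\,g_{i+1}$ for $1\le i<u$. We will show that
\begin{equation}\label{eq:tail}
\Pr(\la_1>g_1)\le n^CT^{-u}.
\end{equation}
This suffices, since $T$ is arbitrary, $g_1\le n^CT^{4/\delta}$, $u>16\cdot4/\delta$ and $v(\det A)\le n\la_1$.

Suppose each of the first $n-u+1$ rows is at distance greater than $p^{-h}$ from the span of its predecessors. Then their wedge product has valuation below $nh$, so $\la_u\le S_u(A)\le g_u$. By Lemma~\ref{lem:odl}, it follows that $\Pr(\la_u>g_u)\le nT^{-u}$. It is therefore enough to bound, for each $i<u$, the probability that
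\[
\la_{i+1}\le g_{i+1}\qquad\text{and}\qquad\la_i\ge g_i .
\]
On this event choose, as a function of $A\bmod p^{g_i}$, a direct summand $U\subset\Z_p^n$ of rank $i$ with $AU\equiv0\bmod p^{g_i}$. Put $t=ng_{i+1}$, so that $g_i=(u+2)t$. For a fixed summand $U$, let $\rho_j(U)$ be the maximum over $l$ of the probability that an independent copy of row $l$ vanishes on $U$ modulo $p^j$. Let $r$ be the largest integer in $[0,u]$ with
\[
\rho_{(r+1)t}(U)\le T^{-r};
\]
this inequality always holds for $r=0$.

If $r<u$, then some row index $l$ attains $\rho_{(r+2)t}(U)>T^{-r-1}$. Apply Lemma~\ref{lem:cells} to $u$ disjoint sets $J$, taking the $x_b$ to be the rows of a matrix whose columns are a basis of $U$. With \eqref{eq:nonzero}, this gives disjoint sets $I_1,\ldots,I_u$ of size $u$ such that, for each $s$, an independent copy of $a_l^{I_s}$ satisfies
\begin{equation}\label{eq:gain}
\Pr\big(a_l^{I_s}\cdot U\equiv0\bmod p^{(r+2)t},\ a_l^{I_s}\not\equiv0\bmod p^h\big)\ge c_0T^{2-r}-T^{-u}\ge T^{1-r}.
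\end{equation}
Partition according to $i$, $r$ and, when $r<u$, the data $l,I_1,\ldots,I_u$. There are at most $n^C$ parts. Fix one of them, $\mathcal E$, and put $m=u$ if $r<u$ and $m=0$ if $r=u$.

Let $B$ be an $m\times n$ matrix, independent of $A$, whose rows are independent copies of $a_l^{I_1},\ldots,a_l^{I_m}$. Let $\mathcal E'$ be the event that $\mathcal E$ holds and every row of $B$ satisfies the conditions in \eqref{eq:gain}. Then
\begin{equation}\label{eq:lower}
\Pr(\mathcal E')\ge T^{m(1-r)}\Pr(\mathcal E).
\end{equation}

On $\mathcal E'$ the rows of $B$ have disjoint supports, so their wedge product has valuation at most $mh$. For any subspace of dimension less than $n-i$, some row of $A$ is at distance at least $p^{-g_{i+1}}$ from it, since otherwise $\la_{i+1}>g_{i+1}$. We may therefore adjoin to $B$ a set $R$ of $n-i-m$ rows of $A$, one at a time, so that the rows of the resulting $(n-i)\times n$ matrix $A_R$ have wedge product of valuation at most $t$. In particular, all singular numbers of $A_R$ are at most $t$.

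Let $U_R=\{x\in\Z_p^n:A_Rx=0\}$, a summand of rank $i$. Since $A_RU\equiv0\bmod p^{(r+2)t}$, Smith normal form gives $U\subset U_R+p^{(r+1)t}\Z_p^n$. The two summands have the same rank, so they agree modulo $p^{(r+1)t}$. Thus $\rho_{(r+1)t}(U_R)\le T^{-r}$, and the $m+i$ rows of $A$ outside $R$ vanish on $U_R$ modulo $p^{(r+1)t}$. For fixed $R$ these rows are independent of $A_R$, whence
\[
\Pr(\mathcal E')\le\binom n{m+i}T^{-r(m+i)}\le n^{2u}T^{-r(m+1)} .
\]
Comparing with \eqref{eq:lower} gives $\Pr(\mathcal E)\le n^{2u}T^{-m-r}\le n^{2u}T^{-u}$. This proves \eqref{eq:tail}. \qed

\section{The LLN and CLT, and universality of Lyapunov exponents}\label{sec:clt}

Until Subsection~\ref{subsec:lyap}, the $A_k$ are as in Theorem~\ref{thm:main}, and $A$ denotes a matrix with their common law. For an initial flag $F_0$, the flags $F_k=\Pi_kF_0$ form a Markov chain. We compare its increments with the Haar increments, show that they forget $F_0$, and then approximate their sums by a martingale.

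\subsection{Estimates for the increments.}

We have $\E\,v(\det A)^{16}\le n^C$. Under (R1) this follows from Proposition~\ref{prop:det} and \eqref{eq:corank}, and under (R2) from $1\le|\det A|\le n!\,\Gamma^n$. Using the coupling (A2), define the weight
\[
w(x)=\E\big[\one_{\mathcal D}\,\one(x\in\ker A\cup\ker H)\,(v(\det A)+v(\det H))^4\big].
\]
H\"older's inequality with exponents $4,2,4$, together with \eqref{eq:corank}, gives $|w|\le Ce^{-cn}$.

Put $\Delta_i(F)=w(\overline V_i)$. The variables $Y_i,\ldots,Y_n$ depend only on the intersection of the kernel with $\overline V_i$. So for any function $f$ of these variables with $0\le f\le X_i^4$,
\begin{equation}\label{eq:compare}
|\E f(A,F)-\E f(H,F)|\le\Delta_i(F).
\end{equation}
Since $\pi(\overline V_i)\le p^{1-i}$, Proposition~\ref{prop:equi} gives, for every $F_0$,
\begin{equation}\label{eq:sumDelta}
\sum_{k<m}\E\,\Delta_i(F_k)\le Ce^{-cn}(1+mp^{-i}).
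\end{equation}

\begin{lemma}\label{lem:moments}
For all $F_0$, $i$ and $m$,
\begin{gather}
\E X_i(\Pi_m,F_0)=m(\mu_i+\cdots+\mu_n)+O\big(e^{-cn}(1+mp^{-i})\big),\label{eq:mean}\\
\|X_i(\Pi_m,F_0)\|_{L^4}\le C(1+mp^{-i}),\qquad \Big\|\sum_{k<m}\Delta_i(F_k)\Big\|_{L^2}\le Ce^{-cn}(1+mp^{-i}).\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
We have $X_i(\Pi_m,F_0)=\sum_{k\le m}X_i(A_k,F_{k-1})$, so \eqref{eq:mean} follows from \eqref{eq:compare} and \eqref{eq:sumDelta}.

For \eqref{eq:moments} we use Kac's moment argument. Let $\zeta_k=\zeta(A_k,F_{k-1})\ge0$ satisfy $\sum_{k\le m}\E\zeta_k^t\le\alpha^t$ for all integers $1\le t\le s$ and all $F_0$, where $s\le4$. Expand $(\sum_k\zeta_k)^s$ into boundedly many sums $\sum_{k_1<\cdots<k_r}\zeta_{k_1}^{t_1}\cdots\zeta_{k_r}^{t_r}$. Summing over the last index first and using the Markov property repeatedly gives $\|\sum_k\zeta_k\|_{L^s}\le C\alpha$.

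For $\zeta=X_i$ and $s=4$, the hypothesis holds with $\alpha=C(1+mp^{-i})$. This follows from \eqref{eq:compare}, \eqref{eq:sumDelta} and the bound $\E X_i(H,F)^4\le Cp^{-i}$ given by Lemma~\ref{lem:haar}. For $\zeta=\Delta_i\le|w|$ and $s=2$, it holds with $\alpha=Ce^{-cn}(1+mp^{-i})$.
\end{proof}

\subsection{Loss of memory.}

\begin{prop}\label{prop:memory}
For any flags $F_0,F_0'$ and any $i$, with $F_k'=\Pi_kF_0'$,
\[
\E\sum_{k\ge1}\big|X_i(A_k,F_{k-1})-X_i(A_k,F_{k-1}')\big|\le C .
\]
\end{prop}

\begin{proof}
As $X_1=v(\det)$, we may assume $i\ge2$. Cut time into blocks of length $m=Lp^i$, where the integer $L$ is chosen below. Let $B_b=A_{bm}\cdots A_{(b-1)m+1}$, and put
\[
\beta_b=X_i(B_b,F_{(b-1)m}),\qquad\beta_b'=X_i(B_b,F_{(b-1)m}').
\]
Let $\omega^{(b)}$ and $\omega'^{(b)}$ be the primitive vectors $\omega_i$ of the flags $F_{bm}$ and $F_{bm}'$. Set $D_b=v(\omega^{(b)}\wedge\omega'^{(b)})\in[0,\infty]$, the product being taken in $\wedge^2(\wedge^{n-i+1}\Q_p^n)$. The two smallest singular numbers of $\wedge^{n-i+1}B_b$ add up to $S_{i-1}(B_b)+S_{i+1}(B_b)$. Hence
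\[
D_b\ge D_{b-1}+G_b,\qquad G_b:=S_{i-1}(B_b)+S_{i+1}(B_b)-\beta_b-\beta_b' .
\]

Average \eqref{eq:mean} over a Haar random $F_0$ and use Part 2 of Lemma~\ref{lem:haar}. This shows that $\E S_j(B_b)$ satisfies the same estimate as $\E X_j$, up to an additive constant. So, given the earlier blocks, $G_b$ has mean at least
\[
m(\mu_{i-1}-\mu_i)-C-CLe^{-cn}\ge L/2-C-CLe^{-cn},
\]
with $C$ independent of $L$. Fix $L$ so that this is at least $1$ for all large $n$. By \eqref{eq:moments} and $S_j\le X_j$, the conditional fourth moments of $\beta_b$, $\beta_b'$ and $G_b$ are at most $C$. Burkholder's inequality then bounds the fourth moment of the martingale part of $G_1+\cdots+G_b$ by $Cb^2$. Therefore $\Pr(D_b\le b/2)\le Cb^{-2}$.

The vectors $\omega^{(b)}$ and $\omega'^{(b)}$ agree modulo $p^{D_b}$ up to a unit. If $\beta_{b+1}<D_b$, their images under each partial product of block $b+1$ therefore have equal valuations, and that block contributes nothing to our sum. In any case it contributes at most $\beta_{b+1}+\beta_{b+1}'$. For $b\ge1$ its expected contribution is thus at most
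\[
C\Pr(D_b\le b/2)+\E\big[(\beta_{b+1}+\beta_{b+1}')\one(\beta_{b+1}>b/2)\big]\le Cb^{-2}.
\]
The first block contributes at most $C$ in expectation, and summing over $b$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

The space of flags is compact and $A$ is invertible over $\Q_p$, so the chain has an ergodic stationary measure $\nu$. Take $F_0\sim\nu$, independent of the matrices. Then $(A_k,F_{k-1})_{k\ge1}$ is a stationary ergodic sequence; see \cite[Ch.~2]{BQbook} for these standard facts. Write
\[
Y_i(k)=Y_i(A_k,F_{k-1}),\qquad g_i(F)=\E Y_i(A,F),\qquad \ell_i=\int g_i\,d\nu .
\]
Letting $m\to\infty$ in \eqref{eq:sumDelta} gives $\E\Delta_i(F_0)\le Ce^{-cn}p^{-i}$. By \eqref{eq:compare} we have $|g_i-\mu_i|\le\Delta_i$. Consequently
\begin{equation}\label{eq:stat}
|\ell_i-\mu_i|\le Ce^{-cn}p^{-i},\qquad \|g_i(F_0)-\mu_i\|_{L^2}\le Ce^{-cn}p^{-i/2},\qquad \E Y_i(1)^4\le Cp^{-i},
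\end{equation}
where the second bound uses $\Delta_i\le|w|$. The first bound is the estimate for $\ell_i$ in \eqref{eq:constants}.

Let $F_0'$ be an independent Haar random flag. By Lemma~\ref{lem:haar} and the Borel--Cantelli lemma, $X_i(\Pi_k,F_0')-S_i(\Pi_k)=O(\log k)$ almost surely. By Proposition~\ref{prop:memory} the same holds with $F_0$ in place of $F_0'$. Taking differences in $i$,
\begin{equation}\label{eq:approx}
\la_i(k)=Y_i(1)+\cdots+Y_i(k)+O(\log k)\quad\text{a.s.}
\end{equation}
The law of large numbers now follows from Birkhoff's theorem.

Let $P$ be the transition operator of the chain. Integrating Proposition~\ref{prop:memory} over $F_0'\sim\nu$ shows that $h_i=\sum_{k\ge0}(P^kg_i-\ell_i)$ converges absolutely, with $|h_i|\le C$ and $h_i-Ph_i=g_i-\ell_i$. So
\[
Z_i(k):=Y_i(k)-\ell_i+h_i(F_k)-h_i(F_{k-1})
\]
defines a stationary ergodic sequence of square-integrable martingale differences in $\R^n$. The rescaled partial sums of such a sequence converge to a Brownian motion with covariance $\Sigma_{ij}=\E Z_i(1)Z_j(1)$. This is the martingale invariance principle \cite[Ch.~7, Thm.~1.4]{EK}, whose hypotheses follow from the ergodic theorem. Since $h_i$ is bounded, \eqref{eq:approx} gives the functional central limit theorem for $\la$.

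It remains to estimate $\Sigma$. The variables
\[
\theta_i(k):=Z_i(k)-\big(Y_i(k)-g_i(F_{k-1})\big)=g_i(F_{k-1})-\ell_i+h_i(F_k)-h_i(F_{k-1})
\]
are also stationary martingale differences. By orthogonality, \eqref{eq:moments} and \eqref{eq:stat},
\[
\sqrt m\,\|\theta_i(1)\|_{L^2}=\Big\|\sum_{k\le m}\theta_i(k)\Big\|_{L^2}\le C+Ce^{-cn}(1+mp^{-i}).
\]
Choosing $m=\lceil e^{cn}p^i\rceil$ gives $\|\theta_i(1)\|_{L^2}\le Ce^{-cn/2}p^{-i/2}$. With \eqref{eq:stat}, and after decreasing $c$, we get $\|Z_i(1)-(Y_i(1)-\mu_i)\|_{L^2}\le Ce^{-cn}p^{-i/2}$. Hence
\[
\Sigma_{ij}=\Sigma'_{ij}+O(e^{-cn}p^{-(i+j)/2}),\qquad \Sigma'_{ij}:=\E(Y_i(1)-\mu_i)(Y_j(1)-\mu_j).
\]

Let $i\le j$. Applying \eqref{eq:compare} to $f=Y_iY_j$ and using \eqref{eq:stat} and Lemma~\ref{lem:haar}, we find
\[
|\Sigma'_{ij}-\sigma_i^2\one(i=j)|\le Ce^{-cn}p^{-i}.
\]
This settles the case $i=j$. For $i<j$ we also have $|\Sigma'_{ij}|\le Cp^{-i/4-3j/4}$, by H\"older's inequality with exponents $4$ and $4/3$; here $Y_j^{4/3}\le Y_j^4$ since $Y_j$ is a nonnegative integer. The geometric mean of the two bounds with weights $1/3$ and $2/3$ is $Ce^{-cn/3}p^{-(i+j)/2}$. This proves \eqref{eq:constants}. Finally, the matrix $(\Sigma_{ij}/\sigma_i\sigma_j)$ is within $Cne^{-cn}<1$ of the identity in operator norm, so $\Sigma$ is positive definite. \qed

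\begin{rmk}\label{rmk:sharp}
Take $N=\infty$, and let the entry law be the average of the Haar measures on $\Z_p$ and $p\Z_p$. Its Fourier coefficients are nonnegative, and equal $1/2$ at elements of order $p$. For any primitive $x$, a row $a$ therefore satisfies $\Pr(a\cdot x\equiv0\bmod p^j)\ge p^{-j}(1+2^{-n})$ for all $j\ge1$. It follows that $g_n\ge(1+2^{-n})\mu_n$ everywhere, so $\ell_n/\mu_n-1\ge2^{-n}$. Thus the error in \eqref{eq:constants} cannot in general be smaller than exponential.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:iff}.}\label{subsec:lyap}

Assume (a). The matrices are balanced and satisfy (R1), and they are almost surely nonsingular by Lemma~\ref{lem:odl}. Theorem~\ref{thm:main} with $N=\infty$ then gives (b), since $L_i^{(n)}=\ell_{n-i+1}$. Clearly (b) implies (c).

Assume (c). The quantity $S_{n-1}$ is the least valuation of an entry of the second exterior power, so it is superadditive under matrix products. Hence
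\[
2\la_{n-1}(k)\ge S_{n-1}(\Pi_k)\ge\sum_{t\le k}\SN(A_t)_{n-1}.
\]
With probability at least $Q(j)^{n^2}$, all entries of $A_t$ are congruent to each other modulo $p^j$, and in that case $\SN(A_t)_{n-1}\ge j$. By the strong law of large numbers for nonnegative variables,
\[
\liminf_{k\to\infty}\frac{\la_{n-1}(k)}k\ge\frac12\sum_{j\ge1}Q(j)^{n^2}\quad\text{a.s.}
\]
So the sum is less than $1$. As $Q$ is nonincreasing, $jQ(j)^{n^2}<1$ for every $j\ge1$. This is (a), with $\delta=1/n^2$. \qed

\end{document}
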